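# Kneading rigidity for Lozi attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the symbolic dynamics of a Lozi attractor determines both of its parameters, throughout the Misiurewicz parameter set. At every such parameter, two suitably chosen kneading sequences already determine the parameter locally. An arbitrary pair of kneading sequences need not determine it, which answers a question of Štimac in the negative. The proofs adapt Simpson's unfolding of homoclinic corners.

## 1. Introduction

We identify orbits of the Lozi map $L_{a,b}(x,y)=(1+y-a|x|,\,bx)$ with solutions of
$$x_{n+1}=1-a|x_n|+bx_{n-1}.$$
The parameter $P=(a,b)$ ranges over the Misiurewicz set
$$\mathcal M=\{b>0,\ \ a\sqrt2>b+2,\ \ 2a+b<4\}.$$
Let $X=1/(1+a-b)$. We also write $X$ for the corresponding fixed point, and $W^u$ for its unstable manifold. By [M, MS2], $\Lambda=\overline{W^u}$ is a compact mixing attractor, and $X$ is its only fixed point.

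An *itinerary* of an orbit is a sequence $\varepsilon\in\{\pm1\}^{\mathbb Z}$ with $\varepsilon_nx_n\ge0$ for all $n$. Let $\Sigma(P)$ be the set of itineraries of orbits in $\Lambda$.

A *turning orbit* is an orbit in $W^u$ with $x_0=0$ and $x_n\ne0$ for $n<0$. At time $0$ it is a transverse crossing of $W^u$ with the fold line $\{x=0\}$, and afterwards it is a corner of $W^u$. The itineraries of turning orbits are the *kneading sequences*. They form the *kneading set* $\mathfrak K(P)$.

### Previous results

Ishii [I] proved the pruning front conjecture for Lozi maps. Misiurewicz and Štimac [MS1] showed that $\mathfrak K(P)$, or equivalently their folding pattern, determines $\Sigma(P)$. Boroński and Štimac [BS] then classified these maps up to conjugacy in terms of $\mathfrak K(P)$.

These results leave open whether different parameters can have the same invariants. For tent maps the entropy determines the slope, but the Lozi family has two parameters. The entropy monotonicity theorems of [IS, Y] concern particular directions near $b=0$. To my knowledge, $P\mapsto\mathfrak K(P)$ was not known to be injective on any open subset of $\mathcal M$.

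Misiurewicz and Štimac [MS2] conjectured that in generic $n$-parameter families of Lozi-like maps, $n$ kneading sequences determine all the others, at least locally. On the basis of numerical examples, Štimac asked [H, Question 12]:

> Is it true that any two distinct kneading sequences determine a unique pair of parameters $(a,b)$, and in that way govern all the other kneading sequences of $\mathfrak K$?

### New results

**Theorem 1 (rigidity).** *For $P,P'\in\mathcal M$ the following are equivalent.*

1. $P=P'$.
2. $\mathfrak K(P)=\mathfrak K(P')$.
3. $\Sigma(P)=\Sigma(P')$.
4. *Some topological conjugacy $\Lambda\to\Lambda'$ maps $\Lambda\cap\{x=0\}$ onto $\Lambda'\cap\{x=0\}$.*

**Theorem 2 (two suitable sequences suffice locally).** *Every $P\in\mathcal M$ has two kneading sequences and a neighbourhood in which no other parameter has both of them.*

**Theorem 3 (two arbitrary sequences do not suffice).** *Arbitrarily near $(2,0)$ there are distinct parameters in $\mathcal M$ that share the kneading sequences of two distinct turning orbits. Both turning orbits are homoclinic to $X$.*

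Theorem 3 answers Štimac's question. Theorem 2 gives the local property conjectured in [MS2] for the Lozi family, at every parameter of $\mathcal M$.

Boroński and Štimac show that two Lozi maps with parameters in $\mathcal M$ that are topologically conjugate, as self-maps of their trapping discs, have the same kneading set [BS, Theorem 1.4 and the section on Lozi maps]. With Theorem 1 this gives the following statement, which is our only use of [BS].

**Corollary.** *Distinct Lozi maps in $\mathcal M$ are not topologically conjugate on their trapping discs.*

### Method

Simpson [S] observed that a corner, unlike a smooth tangency, does not destroy expansion. Its unfolding is therefore linear: a displacement of the corner becomes visible when its product with the subsequent expansion has order one.

We apply this within a single map. Neighbouring leaves of $W^u$ act as unfoldings of one another's corners, with displacement equal to the contraction along their common past. This yields an inequality for a quantity of the type of Palis's modulus [P]. A second inequality comes from adding up lengths in $W^u$, an elementary substitute for the entropy relations of Ruelle and Pesin. The two inequalities are compatible only when $P=P'$.

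## 2. Preliminaries

In $\mathcal M$ we have $b<1/2$ and $1+b<a<2$. Let $\sigma$ be the larger root of $\sigma^2-a\sigma+b=0$, and $\rho$ the positive root of $\rho^2-a\rho-b=0$. The definition of $\mathcal M$ gives $\sqrt2<\sigma<\rho<2$. Put
$$q=b/\sigma^2\in(0,\tfrac14),\qquad \chi=\log\sigma,\qquad \beta=\log(1/q).$$
Then $a=\sigma(1+q)$ and $\log(\sigma/b)=\beta-\chi$. The pair $(\chi,q)$ is a smooth coordinate system on $\mathcal M$. Primes refer to $P'$. Constants may depend on the parameters under consideration.

**Formal orbits.** As in [I], for any $\varepsilon\in\{\pm1\}^{\mathbb Z}$ consider
$$x_n=\varepsilon_n(1-x_{n+1}+bx_{n-1})/a.\tag{1}$$
The right side is a contraction of $\ell^\infty$ with ratio $(1+b)/a$. So (1) has a unique bounded solution $x(\varepsilon;P)$, and $|x_n|\le K:=1/(a-1-b)$. This solution is smooth in $P$, with first derivatives bounded uniformly in $\varepsilon$ and $n$.

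The same contraction gives existence and uniqueness of bounded solutions on a half-line with a prescribed boundary value. This also applies to the equation for differences,
$$d_{n+1}=-a\varepsilon_nd_n+bd_{n-1}.\tag{2}$$
In particular:

**(U)** A bounded orbit with $x_0=0$ is determined by any one of its past itineraries $(\varepsilon_n)_{n<0}$.

**Continuants.** For a word $w=w_1\dots w_n$ of signs, let $D_w=D_n$, where
$$D_0=1,\qquad D_1=a,\qquad D_{i+1}=aD_i+b\,w_iw_{i+1}D_{i-1}.$$
This is a tridiagonal determinant, so it is unchanged when $w$ is reversed. Let $w^-$ denote $w$ without its first letter. If (2) holds at times $1,\dots,n$ with signs $u$, induction gives
$$d_{n+1}=\pm\,(D_ud_1-bu_1D_{u^-}d_0).\tag{3}$$
Suppose also that $d_0=0$, that (2) holds at time $0$, and that it holds at times $-j+1,\dots,-1$ with signs $w$. Solving backwards gives $d_{-j}=\pm D_wd_{-1}/b^{j-1}$. Since $d_1=bd_{-1}$, we obtain the **corner identity**
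$$d_1=\pm\frac{b^j}{D_w}\,d_{-j},\qquad d_{n+1}=\pm\frac{b^jD_u}{D_w}\,d_{-j}.\tag{4}$$
The signs in (3) and (4) depend only on the words.

**Unstable segments.** In the coordinates $(x_n,x_{n-1})$ the map is $F(x,y)=(1-a|x|+by,\,x)$. A *u-segment* is a segment with slope at most $1/\sigma$ in absolute value. Its *width* is the length of its first projection. Since $a-b/\sigma=\sigma$, each affine branch of $F$ maps u-segments to u-segments and multiplies widths by at least $\sigma$.

The next lemma is a form of an observation of Newhouse recorded in [B].

**Lemma 1.** *For each $k$ there is $\delta_k\in(0,1]$ with the following property. A u-segment of width at most $\delta_k$ contains at most $2k$ points that lie on the fold line after $i$ iterations for some $0\le i<k$.*

*Proof.* Since $F$ is a piecewise affine homeomorphism, $F^{-i}\{x=0\}$ is a simple polygonal line with finitely many edges, counting rays. Non-adjacent edges are at positive distance. So a sufficiently small set meets at most two edges. The first coordinate of $F^i$ is non-constant on every nondegenerate u-segment. Hence a u-segment meets each edge at most once. ∎

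## 3. Dependence of expansion on the parameters

For a word $w$ of length $n$, write $D_w=\sigma^nV_w(q)$ and $s_i=w_iw_{i+1}$. Let $N(w)$ be the number of $i$ with $s_i=-1$.

The ratios $R_i=V_{w_1\dots w_i}/V_{w_1\dots w_{i-1}}$ satisfy $R_1=1+q$ and $R_{i+1}=1+q+qs_i/R_i$. By induction, for $0<q\le1/4$,
$$1\le R_i\le1+2q,\qquad |dR_i/dq|\le3.\tag{5}$$
Thus adding a letter at either end of $w$ multiplies $D_w$ by a factor in $[\sigma,3]$. Moreover,
$$s_i=+1\quad\Longrightarrow\quad R_{i+1}\ge1+q+\frac q{1+2q}\ge\sqrt{1+4q}.\tag{6}$$
Define
$$p(q)=\frac{1+8q}{12},\qquad c(q)=1-(2-3q)p(q)=\frac{10-13q+24q^2}{12},$$
$$g(q)=\frac1{1+q}\left(1+\frac{(1-q)c(q)}{1+5q}\right).$$

**Lemma 2.** *For $0<q\le1/4$ we have $\frac d{dq}\log V_w\ge0$. If $N(w)\ge p(q)n$, then $\frac d{dq}\log V_w\le n\,g(q)$.*

*Proof.* Let $\tilde R_i=V_{w_{i+1}\dots w_n}/V_{w_{i+2}\dots w_n}$. These ratios satisfy the reversed versions of (5) and (6). Splitting the determinant between positions $i$ and $i+1$ gives
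$$V_w=V_{w_1\dots w_i}V_{w_{i+1}\dots w_n}+qs_i\,V_{w_1\dots w_{i-1}}V_{w_{i+2}\dots w_n}.$$
Regard the diagonal entry $1+q$ as an independent variable $\alpha$. The partial derivative of $\log V_w$ with respect to $q$ is then
$$S=\sum_{i=1}^{n-1}\frac{s_i}{R_i\tilde R_i+qs_i}.$$
The polynomial $V_w$ is homogeneous of degree $n$ when $\alpha$ has weight $1$ and $q$ has weight $2$. Euler's identity gives the total derivative
$$\frac d{dq}\log V_w=\frac{n-2qS}{1+q}+S=\frac{n+(1-q)S}{1+q}.$$
Each term of $S$ is at least $-1/(1-q)$. This proves the first claim.

For the second, write $N=N(w)$. A term with $s_i=-1$ is at most
$$-\frac1{(1+2q)^2-q}\le-\frac1{1+4q}.$$
If $s_i=+1$, let $\nu_i\in\{0,1,2\}$ count how many of $s_{i-1},s_{i+1}$ are negative or undefined. By (6), and the convexity of $t\mapsto1/(e^t+q)$ for $t\ge0$, the term is at most
$$\frac1{(1+4q)^{1-\nu_i/2}+q}\le\frac1{1+5q}+\frac{\nu_i}2\left(\frac1{1+q}-\frac1{1+5q}\right).$$
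Since $\sum\nu_i\le2N+2$,
$$S\le\frac{n-2N}{1+5q}+\left(\frac1{1+q}-\frac2{1+5q}\right)+N\left(\frac1{1+q}-\frac1{1+4q}\right).$$
The first bracket is negative, and the second is at most $3q/(1+5q)$. Therefore
$$S\le\frac{n-(2-3q)N}{1+5q}\le\frac{n\,c(q)}{1+5q}.\qquad∎$$

**Lemma 3.** *Let $P\in\mathcal M$ and $0<r<1/4$, with $a\ge\sqrt2(1+r)$. Then the sum of $1/D_w$ over all words of length $n$ with $N(w)<p(r)n$ tends to zero exponentially.*

*Proof.* We have $p(r)<1/4$ and $(1+q)^3\le1+4q$. By (6), these words satisfy
$$V_w\ge(1+q)(1+4q)^{(n-1-N(w))/2}\ge(1+q)^{n-1},$$
so $D_w\ge a^n/2$. Their number is at most
$$2\sum_N\binom{n-1}N4^{p(r)n-N}\le2\left(\tfrac54\,4^{p(r)}\right)^n.$$
It remains to check that $\frac54 4^{p(r)}<\sqrt2(1+r)$. The left side is convex in $r$. The inequality holds at $r=0$ because $125<128$, and the two sides are equal at $r=1/4$. ∎

**Lemma 4.** *For $0<q\le1/4$ we have $g(q)\,q\log(1/q)<\frac12\log2$.*

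*Proof.* After multiplication by $(1+q)/(1-q)$, the claim becomes
$$e_1(q)+c(q)e_2(q)<\tfrac12\log2=0.34657\ldots,$$
where
$$e_1=\frac{q\log(1/(2q))}{1-q},\qquad e_2=\frac{q\log(1/q)}{1+5q}.$$
Both numerators are concave. Take their tangent lines at $0.232$ and $0.163$ respectively. Since $\log(1/0.464)<0.768$ and $\log(1/0.163)<1.815$, we get $e_1\le0.232$ and $e_2\le0.163$.

The function $c$ decreases on $[0,1/4]$. The derivative of $e_1$ has the sign of $\log(1/(2q))-1+q$, so $e_1$ increases on $(0,0.19]$. This gives the following upper bounds.

| range of $q$ | $e_1$ | $c$ | $e_1+0.163\,c$ |
|---|---|---|---|
| $(0,\ 0.125]$ | $0.199$ | $0.834$ | $0.3350$ |
| $[0.125,\ 0.19]$ | $0.227$ | $0.730$ | $0.3460$ |
| $[0.19,\ 0.25]$ | $0.232$ | $0.700$ | $0.3461$ |

∎

## 4. Corners whose past follows the orbit of period two

For even $m$, let $H_m$ be the set of pasts $\eta=(\eta_i)_{i<0}$ such that:

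- $\eta_i=+$ for all odd $i$;
- $\eta_i=-$ for all even $i\in[-m,-2]$;
- $\eta_i=+$ for all but finitely many $i$.

**Lemma 5.** *For $P\in\mathcal M$ there is $c_0>0$ such that, for all large $m$, every $\eta\in H_m$ is the past of a turning orbit $x^\eta$ with $\eta_ix^\eta_i\ge c_0$ for all $i<0$.*

*Proof.* Let $\varepsilon$ be any sequence equal to $+$ at all odd times, and let $y=x(\varepsilon;P)$. We first show that $\varepsilon_iy_i\ge c_1$ for a constant $c_1>0$.

Eliminating the odd coordinates from (1) gives
$$h_n:=(a^2\varepsilon_{2n}+2b)y_{2n}=(a-1+b)+y_{2n+2}+b^2y_{2n-2}.$$
Put $k_\pm=1/(a^2\pm2b)$. Then $y_{2n}$ equals $k_+h_n$ or $-k_-h_n$, according to the sign $\varepsilon_{2n}$. Since $a^2>2+2b$ and $b<1/2$,
$$\omega:=(1+b^2)(k_++k_-)<\frac{(1+b^2)(1+b)}{1+2b}<1.$$
Let $h_*=(a-1+b)/(1-(1+b^2)k_+)$, so that $k_+h_*=X$. The equation for $(h_n)$ is a fixed point equation for a contraction that maps $[0,h_*]^{\mathbb Z}$ into $[(1-\omega)h_*,h_*]^{\mathbb Z}$. This proves the claim at even times.

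As $k_-<2k_+$, we also have $-2X\le y_{2n}\le X$. Hence
$$ay_{2n+1}=1-y_{2n+2}+by_{2n}\ge1-2X>0,$$
which proves the claim at odd times.

The alternating sequence gives the orbit $Q$ of period two, with
$$Q_{\rm even}=\frac{1-b-a}{a^2+(1-b)^2},\qquad Q_{\rm odd}=\frac{1-b+a}{a^2+(1-b)^2}>|Q_{\rm even}|>0.$$
Extend $\eta\in H_m$ by the alternating pattern at times $i\ge0$, and let $y$ be the resulting orbit. By the contraction in (1), $y_i\to Q_i$ for each fixed $i$ as $m\to\infty$, uniformly in $\eta$.

Let $(v_i)_{i\le0}$ be the bounded solution of (2) at negative times with $v_0=1$. The contraction preserves the bounds $|v_i|\le\sigma^i$, so $v$ satisfies them. Set $x_i=y_i-y_0v_i$ for $i\le0$. Then $x_0=0$ and
$$\eta_ix_i\ge|y_i|-|y_0|\sigma^i\qquad(i<0).$$
For $i$ below some fixed $-i_0$, the right side is at least $c_1/2$. For each remaining $i<0$ it converges, as $m\to\infty$, to a number at least $|Q_0|(1-1/\sigma)$.

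So $x$ is a true backward orbit with the required bound. Since $\eta$ is eventually $+$, it tends to $X$ in the past, and therefore lies in $W^u$. ∎

The next lemma finds two nearby corners that separate to a definite distance before the fold line comes between them.

**Lemma 6.** *Fix $P\in\mathcal M$ and $\theta>0$. There is $\delta>0$ such that, for all large even $m$, there are $\eta,\tilde\eta\in H_m$ and a word $u$ of some length $n$ with the following properties.*

1. *The pasts agree at times $-j+1,\dots,-1$ and differ at time $-j$, where $m<j\le(1+\theta)m$.*
2. *At times $1,\dots,n$, both turning orbits are nonzero and have signs $u$.*
3. $|x^\eta_{n+1}-x^{\tilde\eta}_{n+1}|\ge\delta$.

*Proof.* Let $j>m$ be even, and let $w$ be a word allowed at times $-j+1,\dots,-1$ in $H_m$. Let $I_w$ be the closed convex hull of the points $(x_1^\eta,0)$ with $\eta\in H_m$ ending in $w$. It is a u-segment.

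Put $s(w)=b^j/D_w$. The word $w$ has two *children*, obtained by adding two letters on the left. Passing to a child multiplies $s(w)$ by a factor in $[b^2/9,1]$. By (4) and Lemma 5,
$$|I_w|\le2Ks(w),$$
and the segments of the two children are disjoint, at distance at least $2c_0s(w)$.

Choose $\ell$ large and $k=2^{\ell-2}$, so that $\sigma^k(b^2/9)^\ell\ge\sigma^{k/2}$. Start with $j=m+2$ and $u$ empty. We maintain the property that all points of $I_w$ have nonzero coordinates with signs $u$ at times $1,\dots,|u|$. Then $F^{|u|}(I_w)$ is a u-segment of width $D_u|I_w|$.

If this width exceeds $\delta_k$, stop. Otherwise, by Lemma 1, at most $2k$ points of $I_w$ hit the fold line during the next $k$ times. The $2^\ell>2k$ descendants of $w$ in generation $\ell$ have disjoint segments, so one of these segments avoids all such points. Replace $w$ by that descendant and extend $u$ by $k$ letters.

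Each step multiplies $s(w)D_u$ by at least $\sigma^{k/2}$. Initially this product is at least $(b/3)^{m+2}$, and it is at most $1/(2c_0)$ as long as the process continues. So there are at most $1+Cm/k$ steps, with $C$ independent of $\ell$ and $m$. At the end,
$$j-m\le2+2\ell(1+Cm/k)\le\theta m,$$
provided that $\ell$, and then $m$, are large enough.

Choose $\eta$ and $\tilde\eta$ ending in the two children of the final $w$. Their separation at time $n+1$ is at least $2c_0s(w)D_u\ge c_0\delta_k/K$. ∎

For an alternating word of length $l$ we have $V=1+q+\dots+q^l$. By (5), the common past word $w$ in Lemma 6 therefore satisfies
$$\log(D_w/b^j)=m(\beta-\chi)+O(\theta m).\tag{7}$$
This holds at every fixed parameter, and remains true after one differentiation in the parameters. The implied constants do not depend on $\theta$ or $m$.

At $P$, both $|d_{n+1}|$ and $|d_{-j}|$ are bounded above and below for $d=x^\eta-x^{\tilde\eta}$. So (4) gives
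$$\log D_u=m(\beta-\chi)+O(\theta m)+O_\theta(1).\tag{8}$$

## 5. Lengths in the unstable manifold

Let $J\subset W^u$ be the u-segment of points $(x_1,x_0)$ whose orbits satisfy
$$x_i=X+t(-\rho)^i\quad(i\le1),\qquad -X\le t\le0.$$
It has width $\rho X$. One endpoint is $X$, and the other is a turning orbit. On $J$ we have $x_0\ge0$, $x_1>0$, and $x_i>0$ for $i<0$.

Cut $J$ at the points where $x_i=0$ for some $1\le i\le n$. Each piece has a sign word at times $1,\dots,n$. Distinct pieces have distinct words, by convexity. Let $\mathcal W_n$ be the set of these words, and $\ell_w$ the width of the piece with word $w$. Every endpoint of a piece, other than $X$, is a time shift of a turning orbit.

Consider two formal orbits whose symbols are $+$ at all times $\le0$, and $w$ at times $1,\dots,n$, with $w_1=+$. Their difference satisfies $d_0=-d_1/\rho$. By (3),
$$d_{n+1}=\pm E_wd_1,\qquad E_w:=D_w+(b/\rho)D_{w^-}.\tag{9}$$
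By (5), $D_w\le E_w\le2D_w$, and $\log(E_w/D_w)$ has parameter derivatives bounded uniformly in $w$. In particular $\ell_w\le2K/D_w$.

**Lemma 7.** $\displaystyle\sup_n\sum_{w\in\mathcal W_n}1/D_w<\infty$.

*Proof.* This is a standard estimate of Lasota–Yorke type. Put $Z_n=\sum_{w\in\mathcal W_n}1/E_w$. The $n$th image of the piece $w$ has width $E_w\ell_w$. By Lemma 1, the next $k$ steps cut it into at most $(2k+1)(1+E_w\ell_w/\delta_k)$ pieces. Hence
$$Z_{n+k}\le(2k+1)\sigma^{-k}\,(Z_n+\rho X/\delta_k).$$
It suffices to choose $k$ with $(2k+1)\sigma^{-k}<1$. ∎

## 6. Proof of Theorem 1

Condition 1 implies the other three. These are symmetric in $P$ and $P'$, so we may assume $q\le q'$. We show that each of them implies the following property, and then that this property forces $P=P'$.

**(∗)** For every turning orbit $x'$ of $P'$ there is a bounded orbit $x$ of $P$, its *partner*, such that $x_0=0$ and every itinerary of $x'$ is an itinerary of $x$.

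### Reduction to (∗)

**Condition 2 implies (∗).** All itineraries of $x'$ have the same past. By (U), they belong to a single turning orbit of $P$.

**Condition 3 implies (∗).** Let $\eta$ be the past of $x'$. At either parameter, the points of $\Lambda$ with past $\eta$ form a segment of $W^u$, possibly degenerate, parametrised by $x_0$. Both signs can follow $\eta$. So at $P$ this segment contains an orbit $x$ with $x_0=0$. On the part $x_0\ge0$, the coordinate $x_1$ is a strictly decreasing function of $x_0$.

Consider the futures $\xi$ such that the concatenation $\eta\,{+}\,\xi$ lies in $\Sigma(P)=\Sigma(P')$. Order them by comparing $\xi_n\prod_{0<i<n}(-\xi_i)$ at the first position $n$ where they differ. By (2) and the slope bound for u-segments, $x_1$ is a nondecreasing function of $\xi$ at both parameters.

Suppose that some future $\xi$ of $x'$ is not a future of $x$. At $P$ there is then a nondegenerate segment of points strictly between the point coded by $\xi$ and the point $x$. All futures of these points exceed $\xi$, so they are futures of $x'$.

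Two consecutive zeros in an orbit are followed by the nonzero values $1$ and $1-a'$. Hence $x'$ has at most $n/2+1$ zeros at times $1,\dots,n$, and its futures have at most $2^{n/2+1}$ prefixes of length $n$. Our segment is thus covered by $2^{n/2+1}$ intervals of width at most $2K\sigma^{-n}$. This is impossible for large $n$, since $\sigma>\sqrt2$.

**Condition 4 implies condition 2.** The conjugacy $h$ sends $X$ to $X'$, and hence $W^u$ onto $W'^u$. It sends a small unstable segment through $X$ into the local unstable segment of $X'$, because the backward orbits of the image points stay near $X'$. By iteration, it maps each arc $[X,z]\subset W^u$ onto the arc $[X',h(z)]$. By hypothesis it preserves the set of zero times of every orbit.

Along $W^u$, the function $x_n$ changes sign exactly at the points whose *first* zero time is $n$. Indeed, near such a point $x_n$ is affine and non-constant. If instead the first zero time is $j<n$, then $x_{j+1}$ has a strict local maximum there. By (2) and the slope bound, every later coordinate then has a strict local extremum.

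So the sign of a nonzero $x_n(z)$ is determined by the number of points of $[X,z]$ with first zero time $n$. Therefore $h$ preserves all signs on $W^u$, and $\mathfrak K(P)=\mathfrak K(P')$.

From now on assume (∗), $q\le q'$ and $P\ne P'$.

### The corner inequality

Apply Lemma 6 at $P$, with $m$ so large that Lemma 5 also holds at $P'$. By (U), the partners of $x'^{\,\eta}$ and $x'^{\,\tilde\eta}$ are $x^\eta$ and $x^{\tilde\eta}$. The latter orbits are nonzero with signs $u$ at times $1,\dots,n$. So the itineraries of the primed orbits also equal $u$ at these times.

Apply (4) at $P'$, where $|d'_{n+1}|\le2K'$ and $|d'_{-j}|\ge2c_0'$. With (7), this gives
$$\log D'_u\le m(\beta'-\chi')+O(\theta m)+O(1).$$
Let $\mu=\min(1,\chi'/\chi)$. By Lemma 2 and (5), $V_u(q')\ge V_u(q)\ge1$. Hence $\log D_u'\ge\mu\log D_u$. Insert (8), divide by $m$, and let $m\to\infty$ and then $\theta\to0$. We obtain
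$$\mu(\beta-\chi)\le\beta'-\chi'.$$
Since $\beta'\le\beta$, this excludes $\chi'>\chi$. So $\mu=\chi'/\chi$, and the inequality reads
$$\chi'/\beta'\le\chi/\beta.$$
Using $\chi'>\frac12\log2$, we deduce
$$\chi-\chi'\ge\frac{\chi'(\beta-\beta')}{\beta'}\ge\int_q^{q'}\frac{\frac12\log2}{t\log(1/t)}\,dt.$$
It follows that
$$\gamma:=\chi-\chi'-\int_q^{q'}g(t)\,dt>0.\tag{10}$$
If $q<q'$ this is Lemma 4. If $q=q'$ it holds because $\chi\ge\chi'$ and $P\ne P'$.

### The length inequality

List the endpoints of the pieces of $J'$ in order. Replace $X'$ by $X$, and replace every other endpoint by the corresponding time shift of its partner.

Take two consecutive endpoints, bounding a piece with word $w\in\mathcal W_n'$. Each has an itinerary that is $+$ at times $\le0$ and $w$ at times $1,\dots,n$. By (∗), so do their replacements. By (9), the $x_1$-coordinates of the replacements differ by at most $2K/D_w$.

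The first and last replacements are the endpoints of $J$. Therefore
$$\sum_{w\in\mathcal W_n'}\frac1{D_w}\ge\frac{\rho X}{2K}\qquad\text{for all }n.\tag{11}$$

We now show that this sum tends to zero, by splitting the words into two classes.

- Suppose $N(w)\ge p(q')n$. Since $p$ is increasing, Lemma 2 applies throughout $[q,q']$. With (10) it gives $D_w\ge e^{\gamma n}D'_w$. By Lemma 7 at $P'$, these words contribute $O(e^{-\gamma n})$.
- Since $g(t)\ge1/(1+t)$, (10) also gives $a>a'>\sqrt2(1+q')$. By Lemma 3 with $r=q'$, the remaining words contribute $o(1)$.

This contradicts (11) and proves Theorem 1. ∎

## 7. Proof of Theorem 2

For $\kappa\in\mathfrak K(P)$ define $\Phi_\kappa=x_0(\kappa;\cdot)$. This smooth function vanishes at every parameter that has $\kappa$ as a kneading sequence. By the inverse function theorem, it suffices to show that the gradients of the $\Phi_\kappa$ at $P$ span the plane.

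Suppose they do not. Then there is a nonzero direction $(\dot\chi,\dot q)$, with $\dot q\ge0$, along which $\dot\Phi_\kappa=0$ for all $\kappa$. Dots denote derivatives at $P$ in this direction.

**Step 1: the derivative of a turning orbit does not depend on the choice of itinerary.** For an itinerary $\kappa$ of a turning orbit $x$, the sequence $\dot x(\kappa)$ is the unique bounded solution of
$$\dot x_{i+1}+a\kappa_i\dot x_i-b\dot x_{i-1}=-\dot a|x_i|+\dot b\,x_{i-1}.\tag{12}$$
Suppose that $x_k=0$ with $k>0$, and change $\kappa$ only at time $k$. Both derivatives vanish at time $0$. They therefore agree for $i\le0$ by uniqueness on a half-line, for $i\le k$ by recursion, and for $i\ge k$ by uniqueness again. Comparing the two equations at time $k$ gives $\dot x_k=0$.

So $\dot x(\kappa)$ vanishes at every zero of $x$. It therefore solves (12) for every itinerary of $x$.

**Step 2: corners.** Take the two turning orbits of Lemma 6, with itineraries equal to $+$ at time $0$. Let $d$ be the difference of their formal continuations. At nearby parameters, (4) holds up to a smooth multiple of $d_0$. Since $d_0=\dot d_0=0$, we may differentiate (4) at $P$.

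The numbers $|d_{n+1}|$ and $|d_{-j}|$ are bounded below and have bounded derivatives. By (7),
$$(\log D_u)^{\cdot}=m(\dot\beta-\dot\chi)+O(\theta m)+O_\theta(1).$$
By Lemma 2 and $\log D_u\ge n\chi$,
$$(\log D_u)^{\cdot}\ge n\dot\chi\ge\min(0,\dot\chi/\chi)\log D_u.$$
Using (8) and passing to the limit as before, we get
$$\min(0,\dot\chi/\chi)(\beta-\chi)\le-\dot q/q-\dot\chi.$$
If $\dot\chi\ge0$, this forces $\dot\chi=\dot q=0$, which is excluded. Hence $\dot\chi<0$ and $\dot\chi\le-\chi\dot q/(q\beta)$. By Lemma 4,
$$\dot\chi+g(q)\dot q<0.\tag{13}$$

**Step 3: lengths.** For $w\in\mathcal W_n$, continue the two endpoints of the piece $w$ formally. Use itineraries equal to $+$ at times $\le0$ and to $w$ at times $1,\dots,n$. This extends $\ell_w$ to a smooth function of the parameter. Differentiating (9) gives
$$\dot\ell_w+\ell_w(\log E_w)^{\cdot}=O(1/E_w).$$
By Step 1, the sum of the $\dot\ell_w$ telescopes, so it is bounded. By Lemma 7,
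$$\sum_{w\in\mathcal W_n}\ell_w(\log D_w)^{\cdot}=O(1).\tag{14}$$

By (5), every word satisfies $(\log D_w)^{\cdot}=O(n)$. By Lemma 3 with $r=q$, the pieces with $N(w)<p(q)n$ have exponentially small total width. By Lemma 2, all other words satisfy $(\log D_w)^{\cdot}\le n(\dot\chi+g(q)\dot q)$.

By (13), the sum in (14) therefore tends to $-\infty$. This contradiction proves Theorem 2. ∎

## 8. Proof of Theorem 3

We use two corners that each make two long passages near the second fixed point, and that lie on opposite sides of the fold line between the passages. The parameters are scaled as in [S]. Crossings of bifurcation curves in this region of parameter space were studied by Ou [O].

**Parameters.** Let $n$ be large and $G=2^n$. For
$$|Z-\tfrac34|\le G^{-1/2},\qquad \tfrac1{24}\le B\le\tfrac13,$$
put
$$A=Z-B,\qquad \rho=2-A/G,\qquad b=B/G,\qquad \lambda=b/\rho,\qquad a=\rho-\lambda.$$
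These parameters tend to $(2,0)$ as $n\to\infty$. They lie in $\mathcal M$ because $b>0$ and $\rho<2$. All estimates below are uniform in $(Z,B)$.

**Two turning orbits.** Consider the pasts $\cdots{+}{+}{+}{-}$ and $\cdots{+}{+}{-}{-}$. At $(a,b)=(2,0)$, the bounded backward solutions of (1) with $x_0=0$ are
$$(x_{-1},x_{-2},\dots)=(-\tfrac12,\tfrac34,\tfrac18,\tfrac7{16},\dots)\quad\text{and}\quad(-\tfrac12,-\tfrac34,\tfrac78,\tfrac1{16},\dots).$$
All entries have the prescribed signs and modulus at least $1/16$. By continuity in $\ell^\infty$, both pasts belong to turning orbits for large $n$. For these orbits,
$$x_1=1-b/a-b^2x_{-2}/a.$$
So $x_1=1-b/2+O(G^{-2})$ for both, and the two values differ by $(\frac34+o(1))b^2$.

**One passage.** We iterate prescribed affine branches and check the signs at the end. Suppose that $x_0$ and $y:=x_1-1$ are $O(T/G)$, where $1\le T\le G^{1/2}$. Apply the branch $+$ at time $1$ and the branch $-$ at times $2,\dots,n$.

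The quantity $U_k=x_{k+1}+\lambda x_k+1/(\rho-1)$ satisfies $U_k=\rho U_{k-1}$ for $2\le k\le n$. Its initial value is
$$U_1=\frac\rho{\rho-1}-(\rho-2\lambda)(1+y)+bx_0=\frac{2A+B}G-2y+O(T/G^2).$$
Since $\rho^k=2^k(1+O(n/G))$ for $k\le n$, and $\lambda=O(1/G)$, we obtain
$$x_{k+1}=-1+2^{k-n}\left(A+\tfrac B2-Gy\right)+O(nT/G),\qquad1\le k\le n.\tag{15}$$

**First passage.** Follow both turning orbits along $u={+}\,{-}^n\,{+}$. By (15) with $T=1$,
$$(x_{n+1},x_{n+2},x_{n+3})=(-1+Z,\ -1+2Z,\ 3-4Z)+O(n/G).$$
Label the orbits so that their values of $x_{n+3}$ are $z_1>z_2$. By (4), this labelling does not depend on $(Z,B)$.

Put $\zeta_1=Gz_1$ and $\zeta_2=-Gz_2$. Both are $O(G^{1/2})$. By (5), $D_u=4G(1+o(1))$, so (3) gives
$$\zeta_1+\zeta_2=3B^2+o(1).\tag{16}$$

**Second passage.** At time $n+3$, apply the branch $+$ to orbit 1 and the branch $-$ to orbit 2. For orbit $i$,
$$G(x_{n+4}-1)=-2\zeta_i+B/2+o(1).$$
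Continue both orbits along ${+}\,{-}^n\,{+}{+}{+}{-}$, and put $\varphi_i=A+2\zeta_i-\frac{17}{24}$. By (15) with $T=G^{1/2}$, the coordinates $x_{2n+4},\dots,x_{2n+9}$ equal, up to $o(1)$,
$$-\tfrac7{24}+\varphi_i,\quad\tfrac5{12}+2\varphi_i,\quad\tfrac16-4\varphi_i,\quad\tfrac23+8\varphi_i,\quad-\tfrac13-16\varphi_i,\quad\tfrac13-32\varphi_i.\tag{17}$$
Define the continuous functions
$$f_i(Z,B)=-\tfrac1{32}\big[x_{2n+9}-X-\lambda(x_{2n+8}-X)\big]=\varphi_i+o(1).$$
The equation $f_i=0$ says that orbit $i$ lands on the stable line of $X$.

**Two solutions.** On the sides $Z=\frac34\pm G^{-1/2}$ we have $\zeta_1\to\mp\infty$. So $f_1$ has opposite signs on these two sides. By (16),
$$f_1+f_2=2\left(3B^2-B+\tfrac1{24}\right)+o(1).$$
The quadratic is positive at $B=\frac1{24}$ and $B=\frac13$, and negative at $B=\frac16$.

Apply the Poincaré–Miranda theorem to $(f_1,f_1+f_2)$ on the two rectangles separated by $B=\frac16$. It gives a common zero of $f_1$ and $f_2$ with $B<\frac16$, and another with $B>\frac16$.

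**The signs are correct.** At either zero, $\varphi_1$ and $\varphi_2$ are $o(1)$. By (16), $\zeta_i=\frac32B^2+o(1)>0$, so $z_1>0>z_2$.

The coordinates $x_1$ and $x_{n+4}$ are near $1$, and $x_{n+2}$ is near $\frac12$. By (15), the coordinates in the two blocks ${-}^n$ are at most $-\frac14+o(1)$. The signs at times $2n+5,\dots,2n+8$ are read off from (17). Afterwards,
$$x_{2n+8+k}=X+\lambda^k(x_{2n+8}-X)>0\qquad(k\ge1).$$

Thus, at two distinct parameters of $\mathcal M$, orbits 1 and 2 are turning orbits with the prescribed pasts and with futures
$${+}\,{-}^n\,{+}\;\epsilon_i\;{+}\,{-}^n\,{+}{+}{+}{-}\,{+}^\infty,\qquad \epsilon_1={+},\quad\epsilon_2={-}.$$
Both orbits converge to $X$. This proves Theorem 3. ∎
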